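\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\mathrm{Lip}}

\title{Sharp recurrence estimates and the optimal speed of convergence of extremes for Lorenz attractors, dispersing billiards and Axiom A attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maxima of a distance observable along orbits of an invertible hyperbolic system. For almost every centre, we prove that the extreme value law holds with error $1/n$, up to a power of $\log n$. This is the speed for independent random variables. The result covers Axiom A attractors in any dimension, finite horizon dispersing billiards, and Lorenz attractors, including the Lorenz equations at the classical parameters. For the last two classes we treat both the map and the flow. For maps, the whole sequence of exceedances is equally close to an independent sequence in total variation, and a lower bound shows that only the power of the logarithm could be improved. This proves the conjectures of Holland, Rabassa and Sterk on Lorenz maps and flows, and their conjecture on recurrence sets for all three classes. The main step compares short returns with a weighted counting measure on periodic and almost periodic points.
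\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and background}

\subsection{Extremes in dynamical systems}

Let $\XX$ be a compact subset of a smooth Riemannian manifold of dimension $d$, and let $f$ be a map of $\XX$ preserving a probability measure $\nu$. Fix a \emph{centre} $z\in\XX$ and put
\[
\phi(x)=-\log\dist(x,z),\qquad X_i=\phi\circ f^{i-1},\qquad M_n=\max(X_1,\dots,X_n).
\]
An exceedance of the level $u$ is a visit to the open ball $B(z,e^{-u})$. It has probability
\[
p(u)=\nu\{X_1>u\}=\nu(B(z,e^{-u})).
\]
The extreme value law asserts that $\nu\{M_n\le u_n\}\to e^{-\tau}$ whenever $np(u_n)\to\tau$. When $p$ is regular enough, the levels $u_n$ can be chosen linearly and the limit is a classical extreme value distribution.

To use this law on a finite time series, one needs the size of
\begin{equation}\label{eq:error}
\bigl|\nu\{M_n\le u_n\}-e^{-np(u_n)}\bigr|.
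\end{equation}
For independent $X_i$ and $0<\tau<\infty$, it is of exact order $1/n$. We ask whether a deterministic hyperbolic system does as well.

\subsection{Recurrence statistics and rates of convergence}

Holland, Rabassa and Sterk \cite{HRS} bound \eqref{eq:error} through recurrence sets such as
\begin{equation}\label{eq:En}
E_n(\gamma)=\bigl\{x:\ \dist(x,f^jx)\le n^{-1/d}\text{ for some }1\le j\le n^\gamma\bigr\}.
\end{equation}
For the Poincar\'e map of a Lorenz attractor they obtain the error $\exp\{-(\log n)^\alpha\}$ with some $\alpha<1$. They make three conjectures.
\begin{itemize}
\item For hyperbolic systems and small $\gamma$, the measure $\nu(E_n(\gamma))$ lies between two negative powers of $n$ \cite[\S1.2]{HRS}.
\item For the Lorenz Poincar\'e map, the error is $O(n^{-\alpha})$ for some $\alpha>0$ \cite[\S2.4]{HRS}.
\item For the Lorenz equations observed up to time $t$, the error is $O(t^{-\alpha})$ for some $\alpha>0.2$ \cite[\S5.4]{HRS}.
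\end{itemize}
We prove the last two with every $\alpha<1$. We prove the first for Axiom A attractors, Lorenz maps and dispersing billiards.

Sharp error terms are known for cylinders in mixing processes \cite{Abadi}, and for expanding systems whose correlations decay against $L^1$ observables \cite{FFT}. For balls in invertible systems, the bounds we know of are much weaker. The blocking arguments of \cite{HN,HRS} give at best $n^{-1/2+\epsilon}$. Chazottes and Collet \cite{CC} obtain some positive power of the radius for Young towers with exponential tails and one-dimensional unstable leaves. Haydn and Wasilewska \cite{HW} obtain logarithmic errors for polynomial tails. Su and Bunimovich \cite{SB} obtain power laws for many billiards and attractors, with exponents that depend on the parameters of a tower. Convergence for the Lorenz flow, without a rate, is due to Zhang \cite{Zhang}.

To reach the speed $1/n$, one must show that a typical ball $B$ satisfies
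\[
\nu(B\cap f^{-k}B)\lesssim\nu(B)^2
\]
up to logarithms. This is needed even at times $k$ so short that decay of correlations says nothing. For a singular measure, a bound on $\nu(E_n(\gamma))$ is poorly suited to the task, since that set may be dominated by atypically heavy balls.

We instead attach one point and one weight to each itinerary of length $k$. The point is periodic or almost periodic, and the weight is an inverse unstable Jacobian. This defines a measure $\sigma_k$ of bounded mass, and we prove
\[
\nu\bigl(B(z,r)\cap f^{-k}B(z,r)\bigr)\le\sigma_k(B(z,Cr))\,\nu^*(B(z,Cr))
\]
for a fixed finite measure $\nu^*$. The differentiation theorem for measures then compares both factors with $\nu$. The value of the dimension of $\nu$ plays no part.

Several tools are borrowed. Collet \cite{Collet} introduced maximal inequalities to pass from recurrence sets to typical centres. The comparison of return and hitting distributions comes from \cite{HSV}, the approximation along stable leaves from \cite{GHN}, and the replacement of one variable at a time from \cite{CC}. For Axiom A systems, $\sigma_k$ is essentially Bowen's weighted periodic orbit measure.

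Section~\ref{sec:results} gives the assumptions and theorems. Section~\ref{sec:general} states four propositions and deduces the theorems from them. Section~\ref{sec:remarks} discusses normalizations and the limits of the method. The propositions are proved in Section~\ref{sec:proofs}.

\section{Statement of the main results}\label{sec:results}

The letters $C,c>0$ and $\theta\in(0,1)$ denote constants that may change from line to line. The norm $\|\cdot\|_{\Lip}$ includes the supremum. For a Borel set $A$, let $\partial_\delta A$ be the set of points within distance $\delta$ of both $A$ and $\XX\setminus A$. We call $A$ \emph{$(C_0,\sigma)$-regular} if
\[
\nu(\partial_\delta A)\le C_0\delta^\sigma\quad\text{for all }\delta>0.
\]

\subsection{Optimal convergence under general assumptions}

\begin{enumerate}
\item[(H1)] \textbf{(Decay of correlations).} There is a measurable map $\pi$, thought of as a projection along stable leaves, with $\dist(f^jx,f^j\pi x)\le C\theta^j$ for $\nu$-a.e.\ $x$ and all $j\ge0$. For Lipschitz $\varphi$ and bounded Borel $\psi$,
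\[
\Bigl|\int\varphi\cdot\psi\circ\pi\circ f^j\,d\nu-\int\varphi\,d\nu\int\psi\circ\pi\,d\nu\Bigr|\le C\theta^j\|\varphi\|_{\Lip}\sup|\psi|.
\]

\item[(H2)] \textbf{(Hyperbolic returns).} Almost every point is non-periodic and is a continuity point of every $f^k$. Up to a null set, $\XX$ is covered by countably many open sets $U$ with the following property.

There are constants $C,k_0,r_0$ and a finite measure $\nu^*$. For each $k\ge k_0$ there is a family $\mathcal W_k$ of at most $C^k$ Borel sets $w\subset U$, covering $U$ up to a null set, with weights $a_w\ge0$ such that $\sum_{w\in\mathcal W_k}a_w\le C$. For $w\in\mathcal W_k$ and $r<r_0$:
\begin{enumerate}
\item[(a)] the set $\{x\in w:\dist(x,f^kx)<r\}$ has diameter at most $Cr$;
\item[(b)] if $B=B(z,r)\subset U$, then $\nu(w\cap B\cap f^{-k}B)\le a_w\,\nu^*(B(z,Cr))$.
\end{enumerate}

\item[(H3)] \textbf{(Regularity of $\nu$).} We have $\nu(B(x,r))\le Cr$ for all $x$ and $r$. For some $C_0,\sigma>0$, all sufficiently small balls are $(C_0,\sigma)$-regular.
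\end{enumerate}

Let $D_n(u)$ be the total variation distance between the law of $(1_{\{X_i>u\}})_{1\le i\le n}$ and the law of $n$ independent Bernoulli variables of mean $p(u)$.

\begin{thm}\label{thm:main}
Assume (H1)--(H3). For $\nu$-a.e.\ centre $z$ there are $C$ and $u_0$ such that, for all $u\ge u_0$ and $n\ge1$, with $p=p(u)$,
\begin{align}
\bigl|\nu\{M_n\le u\}-e^{-np}\bigr|&\le Cp\,|\log p|^4,\label{eq:main1}\\
D_n(u)&\le Cnp^2|\log p|^4.\label{eq:main2}
\end{align}
If $\nu$ is absolutely continuous, the exponent $4$ can be replaced by any number greater than $1$. If $np(u_n)\to\tau\in(0,\infty)$, then \eqref{eq:error} is $O((\log n)^4/n)$, and for large $n$
\begin{equation}\label{eq:sharp}
c\,\frac{\log n}{n}\le D_n(u_n)\le C\,\frac{(\log n)^4}{n}.
\end{equation}
Finally, $\sup_{u\in\mathbb R}|\nu\{M_n\le u\}-e^{-np(u)}|=O((\log n)^5/n)$.
\end{thm}

In particular, the number of exceedances of $u_n$ is within $O((\log n)^4/n)$ of a Poisson variable in total variation.

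For a flow $\Phi_t$ preserving a probability measure $\mu$, define $\phi$ using the distance in the phase space of the flow, and set $M_t=\sup_{0\le s\le t}\phi\circ\Phi_s$. Let $\lambda(u)$ be the mean number of entries into $B(z,e^{-u})$ per unit time. The analogue of \eqref{eq:main1} is
\begin{equation}\label{eq:flow}
\bigl|\mu\{M_t\le u\}-e^{-t\lambda(u)}\bigr|\le C\lambda(u)\,|\log\lambda(u)|^4\qquad(t>0,\ u\ge u_0).
\end{equation}
If $t\lambda(u_t)\to\tau$ and $u_t\to\infty$, the right side at $u=u_t$ is $O((\log t)^4/t)$.

\subsection{Convergence for Axiom A attractors}

\begin{thm}\label{thm:axiomA}
Let $\nu$ be the SRB measure of a topologically mixing hyperbolic attractor of a $C^2$ diffeomorphism, with any unstable dimension $d_u\ge1$. Then the conclusions of Theorem~\ref{thm:main} hold.
\end{thm}

\subsection{Convergence for Lorenz maps and flows}\label{sec:lorenzdef}

By a \emph{Lorenz attractor} we mean a compact attractor $\Lambda$ of a smooth flow $\Phi_t$ in $\mathbb R^3$ with the following standard structure. There is a compact piece $\Sigma$ of a smooth transverse surface in the basin, and $\Lambda\cap\Sigma$ lies in its interior. In $C^1$ coordinates $\Sigma=I\times[-1,1]$, where $I$ is a finite union of compact intervals. There is a finite set $\mathcal D\subset I$, and we write $\Delta(x)=\dist(x,\mathcal D)$. For $x\notin\mathcal D$, the first return map $f$ and the return time $h$ are defined and $C^1$, and
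\[
f^k(x,y)=(T^kx,\,g_k(x,y))
\]
wherever $f^k$ is defined. We require the following.
\begin{enumerate}
\item[(L1)] $|(T^k)'|\ge c\,\theta^{-k}$, and $|T'|=\Delta^{\beta-1}e^{\chi}$, where $0<\beta<1$ and $\chi$ is H\"older on each component of $I\setminus\mathcal D$. The map $T$ has a unique absolutely continuous invariant probability $\varrho\,dx$, and this measure is mixing.
\item[(L2)] $|\partial_yg_k|\le C\theta^k$ and $|\partial_xg_1|\le C|T'|$.
\item[(L3)] $c\le h\le C(1+|\log\Delta|)$, $|\partial_yh|\le C$ and $|\partial_xh|\le C\Delta^{-C}$.
\end{enumerate}
The SRB measure $\nu$ of $f$ is the invariant lift of $\varrho\,dx$. Its suspension $\mu$ is the SRB measure of the flow.

This is the usual description of a geometric Lorenz attractor. It applies to the Lorenz equations with parameters $(10,28,8/3)$ by Tucker's computer-assisted theorem \cite{Tucker} and the $C^{1+\epsilon}$ smoothness of the stable foliation \cite{AM}. See \cite{LMP,AMV} for the resulting form of the return map.

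\begin{thm}\label{thm:lorenz}
For a Lorenz attractor, the conclusions of Theorem~\ref{thm:main} hold for $(f,\Sigma,\nu)$. The flow satisfies \eqref{eq:flow} for $\mu$-a.e.\ centre.
\end{thm}

\subsection{Convergence for dispersing billiards}

Let $Q$ be a flat two-torus minus finitely many disjoint convex scatterers, whose boundaries are $C^3$ with positive curvature. Assume that the horizon is finite. The collision map $f$ acts on $\XX=\partial Q\times[-\pi/2,\pi/2]$. We use arclength and angle coordinates $(s,\vartheta)$ with the Euclidean metric. The invariant measure is $d\nu=\cos\vartheta\,ds\,d\vartheta/(2|\partial Q|)$.

\begin{thm}\label{thm:billiard}
The collision map satisfies the conclusions of Theorem~\ref{thm:main}, and the billiard flow satisfies \eqref{eq:flow} for almost every centre. For almost every $z=(s_0,\vartheta_0)$ and every $\epsilon>0$, with $b=\pi\cos\vartheta_0/(2|\partial Q|)$,
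\[
\nu\{2M_n-\log(bn)\le v\}=\exp(-e^{-v})+O\Bigl(\frac{(\log n)^{1+\epsilon}}{n}\Bigr),
\]
locally uniformly in $v$.
\end{thm}

\subsection{Power laws for the recurrence sets}

Put $d_u=1$ for Lorenz maps and billiards.

\begin{thm}\label{thm:En}
For the maps in Theorems~\ref{thm:axiomA}--\ref{thm:billiard}, every $\gamma>0$ and all large $n$,
\[
c\,n^{-1}\le\nu(E_n(\gamma))\le C\,n^{\gamma-d_u/d}.
\]
\end{thm}

Thus the first conjecture above holds for these maps, for all $\gamma<d_u/d$.

\section{General convergence estimates and proof of the main theorems}\label{sec:general}

\subsection{The key estimates}

For a Borel set $A$ with $a=\nu(A)\in(0,1/2)$ and a constant $K$, write
\[
m=\lceil K|\log a|\rceil,\qquad N=2m,\qquad S(A)=\frac1a\sum_{k=1}^N\nu(A\cap f^{-k}A).
\]
The first proposition shows that short returns are the only obstacle to the optimal rate.

\begin{prop}\label{prop:maps}
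Assume (H1). Given $C_0$ and $\sigma$, there are $K$ and $C$ with the following property. Let $A$ be $(C_0,\sigma)$-regular, and put $\mathcal E=S(A)+Ca|\log a|$. Then for all $n$,
\[
\bigl|\nu\{f^jx\notin A\text{ for }0\le j<n\}-(1-a)^n\bigr|\le\mathcal E.
\]
Moreover, the law of $(1_A\circ f^j)_{0\le j<n}$ is within $2na\mathcal E$ of the Bernoulli law in total variation.
\end{prop}

For flows we need an assumption on the roof function.
\begin{enumerate}
\item[(H4)] \textbf{(Regularity of the roof).} We have $\inf h>0$ and $\int e^{ch}d\nu<\infty$. Almost everywhere, $\sum_{j\ge0}|h(f^jx)-h(f^j\pi x)|\le C$. For $0<\delta<1$ there is a function $\tilde h$ with $\|h-\tilde h\|_{L^1(\nu)}\le C\delta$ and $\|\tilde h\|_{\Lip}\le C\delta^{-C}$.
\end{enumerate}
Let $\bar h=\int h\,d\nu$. The suspension flow on $\{(x,s):0\le s<h(x)\}$ preserves $\mu=(\nu\times ds)/\bar h$. We do not assume that this flow is mixing.

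\begin{prop}\label{prop:flows}
Assume (H1) and (H4). Given $C_0$ and $\sigma$, there are $K$ and $C$ such that, for every $(C_0,\sigma)$-regular set $A$ and every $t>0$,
\[
\bigl|\mu\{\text{no crossing of }A\times\{0\}\text{ during }(0,t]\}-e^{-ta/\bar h}\bigr|\le C\bigl(S(A)+a|\log a|^2\bigr).
\]
\end{prop}

The next proposition is the sharp recurrence estimate.

\begin{prop}\label{prop:short}
Assume (H2) and (H3). For $\nu$-a.e.\ $z$ the following holds for all $K,L>1$ and $\epsilon>0$. There are $C,c>0$ such that, if $r$ is small and $B(z,r/L)\subset A\subset B(z,r)$, then
\[
S(A)\le Ca\,|\log a|^{3+\epsilon},
\]
and $\nu(A\cap f^{-k}A)=0$ for $1\le k\le c|\log a|$. If $\nu$ is absolutely continuous, $3+\epsilon$ can be replaced by $1+\epsilon$.
\end{prop}

\begin{prop}\label{prop:examples}
The maps in Theorems~\ref{thm:axiomA}--\ref{thm:billiard} satisfy (H1)--(H3), and
\begin{equation}\label{eq:rec}
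\nu\{x:\dist(x,f^kx)\le r\}\le Cr^{d_u}\qquad(k\ge1,\ r>0).
\end{equation}
For Lorenz attractors and billiards, the return time satisfies (H4). In these two cases, the small sets that are convex in a given smooth chart are $(C_0,\sigma)$-regular with uniform constants.
\end{prop}

\subsection{Proof of the main theorems}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Apply Propositions~\ref{prop:maps} and~\ref{prop:short} to $A=B(z,e^{-u})$. Since $|(1-p)^n-e^{-np}|\le Cp$, we get \eqref{eq:main1}, \eqref{eq:main2} and their absolutely continuous versions. These give the upper bounds when $np(u_n)\to\tau$.

For the lower bound in \eqref{eq:sharp}, take $\lfloor n/\ell\rfloor$ disjoint blocks of length $\ell=\lfloor c\log n\rfloor$ in $\{1,\dots,n\}$, with $c$ small. By Proposition~\ref{prop:short}, almost surely no block contains two exceedances. For independent variables, each block contains two successes with probability at least $\binom\ell2p^2(1-p)^\ell$. So some block does with probability at least $c'n\ell p^2\ge c''(\log n)/n$.

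For the uniform bound, note that $p(u)$ is continuous for large $u$, by (H3). Choose $u^*$ with $p(u^*)=(\log n)/n$. For $u\ge u^*$, use \eqref{eq:main1}. For $u<u^*$, both $\nu\{M_n\le u\}$ and $e^{-np(u)}$ are at most their values at $u^*$, and these values are $O((\log n)^5/n)$. \qed

\paragraph{Proof of Theorems~\ref{thm:axiomA}, \ref{thm:lorenz} and \ref{thm:billiard}.}
The statements for maps follow from Proposition~\ref{prop:examples} and Theorem~\ref{thm:main}. For the Gumbel law in Theorem~\ref{thm:billiard}, smoothness of the density and symmetry of the disc give $\nu(B(z,r))=br^2(1+O(r^2))$. Hence $u_n=(v+\log(bn))/2$ satisfies $np(u_n)=e^{-v}+O(1/n)$.

Now consider either flow. Almost every centre has the form $z=\Phi_s\zeta$, where $0<s<h(\zeta)$, the function $h$ is continuous at $\zeta$, and $\zeta$ satisfies Proposition~\ref{prop:short}. The map $(\xi,t)\mapsto\Phi_t\xi$ is a $C^2$ diffeomorphism from a neighbourhood of $(\zeta,s)$ onto a neighbourhood of $z$. No other point of the suspension maps there, because $h$ is a first return time.

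In a smooth chart, $\dist(\Phi_t\xi,z)^2$ has a nondegenerate minimum at $(\zeta,s)$. So for small $r=e^{-u}$, the ball $B(z,r)$ corresponds to a convex set of pairs $(\xi,t)$. Its projection $A$ to the section is convex, and
\[
B(\zeta,r/C)\subset A\subset B(\zeta,Cr).
\]
Entries into $B(z,r)$ correspond one-to-one to crossings of $A$, so $\lambda(u)=\nu(A)/\bar h$.

Each visit to the ball ends within time $s+1$ of its crossing. The event $\{M_t>u\}$ can therefore differ from the event of crossing $A$ during $(0,t]$ only if a crossing occurs in $[-s-1,0]$ or in $[t-s-1,t]$. This has probability $O(\lambda(u))$. Propositions~\ref{prop:flows}--\ref{prop:examples} now give \eqref{eq:flow}. \qed

\paragraph{Proof of Theorem~\ref{thm:En}.}
Put $r=n^{-1/d}$. Summing \eqref{eq:rec} over $k\le n^\gamma$ gives the upper bound.

For the lower bound, take a partition of unity $\{\varphi_i\}$ with at most $Cr^{-d}$ members, supports of diameter at most $r$, and $\|\varphi_i\|_{\Lip}\le C/r$. By (H1), $\varphi_i\circ f^{2j}$ is within $C\theta^j/r$ of $(\varphi_i\circ f^j)\circ\pi\circ f^j$. Using (H1) again,
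\[
\nu\{\dist(x,f^{2j}x)\le r\}\ge\sum_i\int\varphi_i\cdot\varphi_i\circ f^{2j}\,d\nu\ge\sum_i\Bigl(\int\varphi_i\,d\nu\Bigr)^2-Cr^{-d-1}\theta^j.
\]
The last sum is at least $cr^d$ by the Cauchy--Schwarz inequality. Take $j$ to be a large multiple of $\log n$. Then $2j\le n^\gamma$ for large $n$, and the right side is at least $c/n$. \qed

\section{Further remarks on normalization and scope}\label{sec:remarks}

\paragraph{Normalization.}
The estimates of \cite{HRS} compare $\nu\{M_n\le u_n\}$ with $(1-np/\sqrt n)^{\sqrt n}$. This quantity differs from $e^{-np}$ by order $n^{-1/2}$, so in that form our error is $O(n^{-1/2})$.

For flows, the levels must be chosen through the entry rate $\lambda$. A visit to $B(z,r)$ lasts a time $O(r)$, so $\mu(B(z,r))\le Cr\lambda$. The normalization $t\mu\{\phi>u_t\}\to\tau>0$ suggested in \cite[\S4.2]{HRS} would therefore give the limit $0$.

For singular measures, we do not claim that the levels can be chosen linearly.

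\paragraph{Scope.}
The lower bound \eqref{eq:sharp} concerns total variation for maps. We prove no lower bound for \eqref{eq:error} itself, or for flows. Assumption (H2a) uses uniform transversality of the stable and unstable directions. We have not verified it for systems with tangencies, such as H\'enon maps. Systems with subexponential decay of correlations are also not covered.

\section{Proofs of the key estimates}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:maps}}

Write $\nu_A=\nu(\cdot\mid A)$ and $\omega(x)=(1_A(f^jx))_{j\ge1}$. Define
\[
V=\bigcup_{k=1}^Nf^{-k}A,\qquad Z=\{y:\omega(f^my)\ne\omega(f^m\pi y)\}.
\]
Then $\nu_A(V)\le S(A)$ and $\nu(V)\le Na$. If $y\in Z$, then $f^jy\in\partial_{C\theta^j}A$ for some $j>m$. For large $K$ we therefore have
\begin{equation}\label{eq:Z}
\nu(Z)\le C\theta^{\sigma m}\le Ca^2.
\end{equation}

Let $\delta=a^{2/\sigma}$. The function $(1-\dist(\cdot,A)/\delta)^+$ is within $C_0a^2$ of $1_A$ in $L^1(\nu)$, and its Lipschitz norm is at most $2/\delta$. So (H1), with $K$ large, gives
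\begin{equation}\label{eq:decor}
\Bigl|\int\psi\circ\pi\circ f^m\,d\nu_A-\int\psi\circ\pi\circ f^m\,d\nu\Bigr|\le Ca\qquad(0\le\psi\le1).
\end{equation}

Let $G\subset\{0,1\}^{\mathbb N}$ be a Borel set. Put $\psi(y)=1_G(0^N\omega(f^my))$, where $0^N$ is a prefix of $N$ zeros. For $x\notin V\cup f^{-m}Z$ we have $1_G(\omega(x))=\psi(\pi f^mx)$. Combining this with \eqref{eq:Z} and \eqref{eq:decor},
\begin{equation}\label{eq:palm}
|\nu_A\{\omega\in G\}-\nu\{\omega\in G\}|\le S(A)+Na+Ca\le\mathcal E.
\end{equation}

Let $q_n=\nu\{f^jx\notin A\text{ for }0\le j<n\}$. By invariance,
\[
q_{n+1}=q_n-a\,\nu_A\{\omega_1=\dots=\omega_n=0\}.
\]
Hence $|q_{n+1}-(1-a)q_n|\le a\mathcal E$. Summing a geometric series gives $|q_n-(1-a)^n|\le\mathcal E$.

For the second claim, put $Y_j=1_A\circ f^j$. Any event for $(Y_0,\dots,Y_n)$ has the form $(\{1\}\times G_1)\cup(\{0\}\times G_0)$. If $Y_0$ is replaced by an independent copy, the probability of this event changes by
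\[
a\,\bigl|(\nu_A-\nu)\{(Y_1,\dots,Y_n)\in G_1\}-(\nu_A-\nu)\{(Y_1,\dots,Y_n)\in G_0\}\bigr|.
\]
This is at most $2a\mathcal E$ by \eqref{eq:palm}. Stationarity and induction on $n$ finish the proof. \qed

\subsection{Proof of Proposition~\ref{prop:flows}}

Keep $V$ and $Z$ as above, and put $\lambda=a/\bar h$. Let $\tau(x)=\sum_{j<k}h(f^jx)$, where $k\ge1$ is least with $f^kx\in A$. The point $(x,s)$ first crosses $A\times\{0\}$ at time $\tau(x)-s$. Put
\[
q(t)=\mu\{\tau(x)-s>t\}.
\]
Decomposing according to the last crossing in $(0,t]$ and using invariance of $\mu$, we get
\begin{equation}\label{eq:ode}
1-q(t)=\lambda\int_0^t\nu_A\{\tau>t'\}\,dt'.
\end{equation}
So the law of $\tau(x)-s$ under $\mu$ has density at most $\lambda$ on $(0,\infty)$. Restricting to $s<\inf h$ gives, for every bounded interval $J$,
\begin{equation}\label{eq:anti}
\nu\{\tau\in J\}\le Ca(|J|+1).
\end{equation}

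Let $Y$ be the set of $x$ such that $f^mx\in Z$ or $h(f^jx)>K'|\log a|$ for some $0\le j<N$. For large $K'$, (H4) and \eqref{eq:Z} give $\nu(Y)\le Ca^2$. Put $\eta=S(A)+a|\log a|^2$. Then $V\cup Y$ has probability $O(\eta)$ for each of the measures
\[
\nu,\qquad\nu_A,\qquad h\nu/\bar h.
\]
For the third, split the integral according to whether $h\le K'|\log a|$. Note that this measure is the law of $x$ under $\mu$.

Let $\tilde\tau=\tau\circ f^m\circ\pi\circ f^m$. Outside $V\cup Y$ we have
\[
\tau(x)=\sum_{j<N}h(f^jx)+\tau(f^Nx),\qquad|\tau(f^Nx)-\tilde\tau(x)|\le C,
\]
where the second bound uses (H4), and two infinite values count as equal. So there both $\tau(x)$ and $\tau(x)-s$ are within $L=C|\log a|^2$ of $\tilde\tau(x)$.

The laws of $\tilde\tau$ under the three measures agree up to $O(a)$ in total variation. For $\nu_A$ this is \eqref{eq:decor}. For $h\nu/\bar h$, apply (H1) to the function $\tilde h$ of (H4) with $\delta=a$, increasing $K$ if necessary.

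It follows that both $q(t)$ and $\nu_A\{\tau>t\}$ lie between
\[
\nu\{\tau>t+2L\}-C\eta\qquad\text{and}\qquad\nu\{\tau>t-2L\}+C\eta.
\]
By \eqref{eq:anti}, they differ by $O(\eta)$. Now \eqref{eq:ode} gives $|q'+\lambda q|\le C\lambda\eta$ almost everywhere. Since $q(0)=1$, we conclude that $|q(t)-e^{-\lambda t}|\le C\eta$. \qed

\subsection{Proof of Proposition~\ref{prop:short}}

We need a known doubling estimate; compare \cite[Appendix]{CC} and \cite{PUZ}.

\begin{lemma}\label{lem:doubling}
Let $L>1$ and $\epsilon>0$. For $\nu$-a.e.\ $z$ and all small $r$,
\[
\nu(B(z,r))\ge r^{d+1},\qquad\nu(B(z,Lr))\le|\log r|^{1+\epsilon}\,\nu(B(z,r)).
\]
\end{lemma}

\begin{proof}
Partition $\XX$ into at most $Cr^{-d}$ cells of diameter less than $r$, whose $2Lr$-neighbourhoods have bounded overlap. The ball $B(z,r)$ contains the cell of $z$. Integrating cell by cell gives
\[
\int\frac{d\nu(z)}{\nu(B(z,r))}\le Cr^{-d},\qquad\int\frac{\nu(B(z,2Lr))}{\nu(B(z,r))}\,d\nu(z)\le C.
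\]
Apply Markov's inequality at $r=2^{-i}$, with thresholds $2^{i(d+1/2)}$ and $i^{1+\epsilon/2}$. The Borel--Cantelli lemma and monotonicity in $r$ give the claim.
\end{proof}

Together with (H3), the lemma shows that $|\log a|$ and $|\log r|$ are comparable at almost every centre.

Fix a set $U$ from (H2). For $k\ge k_0$ and $w\in\mathcal W_k$, consider
\[
R_w(r)=\{x\in w:\dist(x,f^kx)<r\},\qquad r<r_0.
\]
Discard $w$ if all these sets are empty. Otherwise, the closures of the nonempty ones are nested compact sets, so they have a common point $p_w$. By (H2a), every point of $R_w(r)$ is within $Cr$ of $p_w$. The point $p_w$ need not be periodic. What matters is that it does not depend on $r$. Define
\[
\sigma_k=\sum_{w\in\mathcal W_k}a_w\,\delta_{p_w},\qquad\hat\sigma=\sum_{k\ge k_0}k^{-1-\epsilon}\sigma_k.
\]
The masses of the $\sigma_k$ are bounded, so $\hat\sigma$ is finite.

Let $z\in U$ and $B=B(z,r)$, with $r$ small. Any point of $w\cap B\cap f^{-k}B$ lies in $R_w(2r)$. If there is such a point, then $p_w\in B':=B(z,C_1r)$, where $C_1=2C+2$. Summing (H2b) over these $w$ gives
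\begin{equation}\label{eq:product}
\nu(B\cap f^{-k}B)\le\sigma_k(B')\,\nu^*(B')\le k^{1+\epsilon}\,\hat\sigma(B')\,\nu^*(B').
\end{equation}

We now use the differentiation theorem for Radon measures on a Riemannian manifold \cite[\S\S2.8--2.9]{Federer}. It states that for any finite measure $\xi$, the ratio $\xi(B(z,r))/\nu(B(z,r))$ has a finite limit as $r\to0$, for $\nu$-a.e.\ $z$. Apply it to $\hat\sigma$ and $\nu^*$. For almost every $z$ and all small $r$, we obtain
\[
\nu(B\cap f^{-k}B)\le C(z)\,k^{1+\epsilon}\,\nu(B')^2\qquad\text{for all }k\ge k_0.
\]
For each fixed $k$, the set $B\cap f^{-k}B$ is empty once $r$ is small, by continuity and non-periodicity. Hence
\[
S(A)\le C(z)\,N^{1+\epsilon}\,\frac{\nu(B')^2}{a}.
\]
Here we have summed the first inequality in \eqref{eq:product}, using $\sum_{k\le N}\sigma_k\le N^{1+\epsilon}\hat\sigma$.

Lemma~\ref{lem:doubling} gives $\nu(B')\le C|\log a|^{1+\epsilon}a$. If $\nu$ is absolutely continuous, Lebesgue's differentiation theorem gives $\nu(B')\le Ca$ instead. Replacing $\epsilon$ by $\epsilon/3$ yields the stated bounds on $S(A)$. Countably many values of $L$ and $\epsilon$ suffice, so one null set of centres serves for all of them.

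Finally, there are at most $C^k$ points $p_w$ with $w\in\mathcal W_k$. By (H3), the $(2C)^{-k}$-neighbourhood of these points has measure $O(2^{-k})$. So almost every $z$ avoids this neighbourhood for all $k\ge k_1(z)$. Then $\sigma_k(B')=0$ for $k_1(z)\le k\le c|\log r|$, and \eqref{eq:product} applies. Smaller $k$ are again handled by continuity. \qed

\subsection{Proof of Proposition~\ref{prop:examples} for Axiom A attractors}

We use the following classical facts \cite{Bowen,PS}. The attractor $\Lambda$ is laminated by uniformly $C^2$ unstable manifolds. In a lamination box, the conditional measures of $\nu$ on the plaques have densities bounded above and below. There is a Markov partition of arbitrarily small diameter, and $\nu$ is the Gibbs measure of $-\log J^uf$, where $J^u$ is the unstable Jacobian. In particular, the symbolic process is exponentially $\psi$-mixing. A cylinder fixing the symbols at times $0,\dots,k$ has measure comparable to the supremum of $1/J^uf^k$ on it.

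\paragraph{Assumption (H1).}
Let $\pi$ project each Markov rectangle along stable leaves onto one of its unstable leaves. Then $\psi\circ\pi\circ f^j$ depends only on the symbols at times $\ge j$. A Lipschitz $\varphi$ is within $C\theta^j\|\varphi\|_{\Lip}$ of a function of the symbols at times in $[-j/2,j/2]$. So (H1) follows from $\psi$-mixing.

\paragraph{Assumption (H3).}
The bound on the densities gives $\nu(B(x,r))\le Cr^{d_u}$. Write a plaque passing near $x$ as a graph. In this parametrization, $\dist(\cdot,x)^2$ is uniformly convex on a ball of fixed small radius. So on each coordinate line, the set $\{|\dist(\cdot,x)-r|\le\delta\}$ has length $O(\delta^{1/2})$. Fubini's theorem gives regularity with $\sigma=1/2$.

\paragraph{Assumption (H2).}
The periodic points are countable, so they form a null set. Cover $\Lambda$ by finitely many small open sets $U$, each lying well inside a lamination box. Let $\mathcal W_k$ consist of the intersections of $U$ with the cylinders above. Put $a_w=C\sup_w1/J^uf^k$. The Gibbs property gives $\sum_wa_w\le C$.

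For (a), suppose that $x,x'\in w$ both return within $r$ of themselves at time $k$. Let $y$ be the intersection of the local stable manifold of $x$ with the local unstable manifold of $x'$. In a chart near $x$, put
\[
v^s=y-x,\qquad v^u=f^kx'-f^ky.
\]
Then $|f^ky-f^kx|\le C\theta^k|v^s|$ and $|x'-y|\le C\theta^k|v^u|$. The vectors $f^kx'-f^kx$ and $x'-x$ differ by $O(r)$. Therefore
\[
|v^u-v^s|\le Cr+C\theta^k(|v^s|+|v^u|).
\]
The vectors $v^s$ and $v^u$ lie in uniformly transverse cones, so the left side is at least $c(|v^s|+|v^u|)$. For $k\ge k_0$ this gives $\dist(x,x')\le Cr$.

For (b), let $W$ be a plaque meeting $B=B(z,r)$. The set $f^k(W\cap w)$ lies in one local unstable manifold, and this manifold meets $B$ in volume $O(r^{d_u})$. Hence
\[
\operatorname{vol}(W\cap w\cap f^{-k}B)\le Cr^{d_u}\sup_w\frac1{J^uf^k}.
\]
On the other hand, $\operatorname{vol}(W\cap B(z,2r))\ge cr^{d_u}$. Integrating over the plaques that meet $B$ gives (b), with $\nu^*=\nu$.

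\paragraph{The bound \eqref{eq:rec}.}
Shrink the sets $U$ slightly so that they still cover $\Lambda$. For $k\ge k_0$, by (a), the points of $w$ in the smaller set that return within $r$ lie in $B\cap f^{-k}B$ for a ball $B\subset U$ of radius $Cr$. By (b), they have measure $O(a_wr^{d_u})$. Now sum over $w$. For $k<k_0$, use $\dist(x,f^{kk_0}x)\le C\dist(x,f^kx)$. \qed

\subsection{Proof of Proposition~\ref{prop:examples} for Lorenz attractors}

We work in the coordinates of Section~\ref{sec:lorenzdef}, which distort distances by a bounded factor. A \emph{$k$-cylinder} is a component of $I\setminus\bigcup_{j<k}T^{-j}\mathcal D$. There are at most $e^{K_0k}$ of them, for some $K_0>0$. For a $k$-cylinder $w$, put
\[
b_w=\sup_w\frac1{|(T^k)'|}.
\]

The function $1/|T'|$ is piecewise H\"older, so Keller's theorem \cite{Keller} applies. We use three of its consequences. The density $\varrho$ is bounded. The densities of $T^j_*(dx)$ are bounded uniformly in $j$. Correlations for $\varrho\,dx$ decay exponentially, for observables of bounded variation against bounded ones.

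The chain rule, (L1) and (L2) give
\begin{equation}\label{eq:cone}
|\partial_xg_k|\le C\sum_{j<k}\theta^{k-j-1}|(T^{j+1})'|\le C_2|(T^k)'|.
\end{equation}
So for each $k$-cylinder $w$, the curve $f^k(w\times\{0\})$ is a $C_2$-Lipschitz graph over $T^kw$.

\paragraph{Assumptions (H1) and (H4).}
Take $\pi(x,y)=(x,0)$. For Lipschitz $\varphi$, the function $\varphi_i(x)=\varphi(f^i(x,0))$ is within $C\theta^i\|\varphi\|_{\Lip}$ of $\varphi\circ f^i$. By \eqref{eq:cone}, its variation is at most $Ce^{K_0i}\|\varphi\|_{\Lip}$. Compose the integrand in (H1) with $f^i$, and replace $\varphi\circ f^i$ by $\varphi_i$. The correlation is then at most
\[
C\bigl(\theta^i+e^{K_0i}\theta^j\bigr)\|\varphi\|_{\Lip}\sup|\psi|.
\]
Taking $i=\lfloor\epsilon j\rfloor$ with $\epsilon$ small gives (H1).

The first three conditions in (H4) follow from (L2), (L3) and the boundedness of $\varrho$. For the last, multiply $h$ by a Lipschitz cutoff that vanishes where $\Delta\le\delta^2$ and equals $1$ where $\Delta\ge2\delta^2$. The $L^1$ error is $O(\delta)$ by the Cauchy--Schwarz inequality.

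\paragraph{Assumption (H2).}
There are two difficulties. Distortion on cylinders is unbounded, and unstable curves can be arbitrarily short. The next two lemmas deal with them in turn.

\begin{lemma}\label{lem:weights}
The sums $\sum_wb_w$ over $k$-cylinders are bounded uniformly in $k$.
\end{lemma}

\begin{proof}
Put $v=\Delta^{1-\beta}$ and $v_k=\prod_{j<k}v\circ T^j$. Then
\[
\frac1{|(T^k)'|}=v_k\exp\Bigl(-\sum_{j<k}\chi\circ T^j\Bigr).
\]
The sum in the exponent has bounded oscillation on each $k$-cylinder, by (L1).

For large $k$, expansion prevents a $k$-cylinder $w$ from being a whole component of $I$. So one of its endpoints is mapped into $\mathcal D$ by some $T^j$ with $j<k$, and $v_k$ tends to $0$ there. Hence $\sup_wv_k\le\int_w|v_k'|$. The product rule gives
\[
b_w\le C\sum_{j<k}\int_w\frac{|v'|}{v}(T^jx)\,\frac{dx}{|(T^{k-j})'(T^jx)|}\le C\sum_{j<k}\theta^{k-j}\int_w|v'|\circ T^j\,dx.
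\]
The second inequality uses $1/|(T^i)'|\le C\theta^iv$ for $i\ge1$. Now sum over $w$. We have $\int_I|v'|\circ T^j\,dx\le C\int_I|v'|\,dx<\infty$, uniformly in $j$.
\end{proof}

\begin{lemma}\label{lem:nustar}
There is a finite measure $\nu^*$ on $\Sigma$ such that, for all intervals $J$, all $z$ and all small $r$,
\[
\nu\bigl(B(z,r)\cap(J\times[-1,1])\bigr)\le\frac{|J|}{r}\,\nu^*(B(z,Cr)).
\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the compact space of $C_2$-Lipschitz functions $\gamma:I\to[-1,1]$. Let $m_\gamma$ be the lift of Lebesgue measure on $I$ to the graph of $\gamma$.

The measures $f^k_*(\varrho\,dx\times\delta_0)$ converge weakly to $\nu$. Extend each curve $f^k(w\times\{0\})$ to the graph of an element $\gamma_w\in\mathcal G$. Then
\[
f^k_*(\varrho\,dx\times\delta_0)\le\int m_\gamma\,d\kappa_k(\gamma),\qquad\kappa_k=\|\varrho\|_\infty\sum_wb_w\,\delta_{\gamma_w}.
\]
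By Lemma~\ref{lem:weights}, the $\kappa_k$ have bounded mass. Let $\kappa$ be a weak limit point, and put $\nu^*=\int m_\gamma\,d\kappa$. Then $\nu\le\nu^*$.

Let $\mathcal G'$ be the set of $\gamma$ whose graphs meet $B(z,r)$. The left side of the claim is at most $|J|\,\kappa(\mathcal G')$. Each $\gamma\in\mathcal G'$ has $m_\gamma(B(z,Cr))\ge r$, so $\nu^*(B(z,Cr))\ge r\,\kappa(\mathcal G')$.
\end{proof}

Almost every point is non-periodic and never meets $\mathcal D\times[-1,1]$. Take $U=\Sigma$, and let $\mathcal W_k$ consist of the strips $w\times[-1,1]$ over $k$-cylinders, with weights $2b_w$. The points of such a strip that $f^k$ maps into $B(z,r)$ lie over an interval of length at most $2rb_w$. So Lemmas~\ref{lem:weights} and~\ref{lem:nustar} give the bound on the weights and (H2b).

For (H2a), choose $k_0$ so that $|(T^k)'|\ge2$ and $|\partial_yg_k|\le1/2$ for $k\ge k_0$. Suppose that $(x,y)$ and $(x',y')$ lie in one strip and both return within $r$. Then
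\[
2|x-x'|\le|T^kx-T^kx'|\le|x-x'|+2r.
\]
So $|x-x'|\le2r$ and $|T^kx-T^kx'|\le4r$. By \eqref{eq:cone},
\[
|y-y'|\le2r+\tfrac12|y-y'|+4C_2r.
\]
This proves (H2a).

\paragraph{Assumption (H3) and convex sets.}
Boundedness of $\varrho$ gives $\nu(B(x,r))\le Cr$. If $A$ is a small ball, or is convex in a given chart, then $\partial_\delta A$ is covered by $O(1/\delta)$ balls of radius $\delta$. So the next lemma suffices.

\begin{lemma}
There is $\sigma>0$ such that any set $E$ covered by $O(1/\delta)$ balls of radius $\delta$ satisfies $\nu(E)=O(\delta^\sigma)$.
\end{lemma}

\begin{proof}
Let $i=\lfloor\epsilon|\log\delta|\rfloor$, with $\epsilon$ small. Call $\xi=(x,y)\in\Lambda\cap\Sigma$ \emph{good} if $|(T^i)'(x)|\le e^{2K_0i}$. On each $i$-cylinder, the integral of $|(T^i)'|$ is at most $|I|$. So the remaining points have measure $O(e^{-K_0i})$. For a good point, (L1) and (L3) give
\[
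\Delta(T^jx)\ge e^{-Ci}\quad(j<i),\qquad\sum_{j<i}h(f^j\xi)\le Ci.
\]

Suppose that $\xi$ and $\xi'$ are good and $\dist(f^i\xi,f^i\xi')\le2\delta$. Run the flow backwards from these two images for time $Ci+1$. By Gronwall's inequality, the two orbits stay within $e^{C'i}\delta$ of each other. The section is transverse, $\Lambda$ meets it away from its boundary, and successive crossings are at least $\inf h$ apart. So the crossings of the two orbits correspond one-to-one, and
\[
\dist(f^j\xi,f^j\xi')\le Ce^{C'i}\delta\qquad(0\le j\le i).
\]
For small $\epsilon$ this is less than $e^{-Ci}$. Hence $\xi$ and $\xi'$ lie over the same $i$-cylinder.

Thus, for any ball $B$ of radius $\delta$, the good points of $f^{-i}B$ lie over one interval of length $O(\delta\theta^i)$. Summing over the cover gives
\[
\nu(E)=\nu(f^{-i}E)\le Ce^{-K_0i}+C\theta^i.\qedhere
\]
\end{proof}

\paragraph{The bound \eqref{eq:rec}.}
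For $k\ge k_0$, the set $\{x\in w:|T^kx-x|\le r\}$ has length at most $4rb_w$, so Lemma~\ref{lem:weights} applies.

For $k<k_0$ there are finitely many cylinders, and $T^k$ extends continuously to the closure of each. A zero of $T^kx-x$ there is either a repelling periodic point or an endpoint where $|(T^k)'|\to\infty$. In both cases $|(T^k)'-1|\ge c$ nearby. By compactness, the length is again $O(r)$. \qed

\subsection{Proof of Proposition~\ref{prop:examples} for dispersing billiards}

We use the standard theory in \cite{CM} and the following two results.
\begin{enumerate}
\item[(B1)] Let $\varphi$ be Lipschitz, and let $\psi$ be bounded and constant on homogeneous stable manifolds. Then their correlation at time $j$ is at most $C\theta^j\|\varphi\|_{\Lip}\sup|\psi|$. This is a special case of the pair correlation bound in \cite[Chapter~7]{CM} and \cite{Stenlund}.

\item[(B2)] Let $\mathcal M_k$ be the family of components of $\XX\setminus\bigcup_{j=0}^kf^{-j}\{|\vartheta|=\pi/2\}$. It has at most $C^k$ elements. For $D\in\mathcal M_k$, let $b_D$ be the essential supremum on $D$ of the stable Jacobian $J^sf^k$. Then $\sum_Db_D\le C$, uniformly in $k$. This follows from the exact exponential growth estimate of Baladi and Demers \cite{BD}, at inverse temperature $1$, where the pressure is $0$. Their sum runs over a refinement of $\mathcal M_k$.
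\end{enumerate}

\paragraph{Assumptions (H1), (H3) and (H4).}
Let $\pi$ select a point measurably on each homogeneous stable manifold. These manifolds contract uniformly, so (B1) gives (H1). The density of $\nu$ is bounded, which gives (H3) and the regularity of convex sets, with $\sigma=1$.

The free path $h$ is bounded above and below. It is $\frac12$-H\"older on each element of $\mathcal M_1$, and these elements are bounded by finitely many smooth curves. This gives (H4), with $\tilde h$ obtained by mollification.

\paragraph{Assumption (H2).}
Almost every point is non-periodic and has no grazing collision. Let $U$ be a small open square whose closure avoids $\{|\vartheta|=\pi/2\}$, and let $\mathcal W_k=\{U\cap D:D\in\mathcal M_k\}$.

We use a finite-distance version of the usual quadratic form for dispersing wave fronts. Take $x,x'\in D$ and lift their orbits to the plane, so that they hit the same sequence of scatterers. Write $q_j$ for the collision points, $v_j$ for the outgoing unit velocities, $n_j$ for the outward normals to the scatterers and $\tau_j$ for the free paths. Primes refer to $x'$. Then
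\[
q_{j+1}=q_j+\tau_jv_j,\qquad v_{j+1}=v_j+2\cos\vartheta_{j+1}\,n_{j+1}.
\]
So $P_j=\langle v_j-v_j',\,q_j-q_j'\rangle$ satisfies
\begin{align*}
P_{j+1}-P_j={}&\tfrac12(\tau_j+\tau_j')|v_j-v_j'|^2\\
&+2\cos\vartheta_{j+1}\langle n_{j+1},q_{j+1}-q_{j+1}'\rangle+2\cos\vartheta_{j+1}'\langle n_{j+1}',q_{j+1}'-q_{j+1}\rangle.
\end{align*}
By positive curvature, both inner products in the second line are at least $c|q_{j+1}-q_{j+1}'|^2$. Hence
\begin{equation}\label{eq:form}
P_k-P_0\ge c\bigl(|v_0-v_0'|^2+\cos\vartheta_k\,|q_k-q_k'|^2\bigr).
\end{equation}

Suppose that $x,x'\in U\cap D$ both return within $r$, where $r$ is small. Then $\cos\vartheta_k\ge c$, and the last scatterer is a translate of the first. So
\[
q_k-q_k'=q_0-q_0'+O(r),\qquad v_k-v_k'=v_0-v_0'+O(r).
\]
Put $e=|q_0-q_0'|+|v_0-v_0'|$, which is comparable to $\dist(x,x')$. Then \eqref{eq:form} gives $ce^2\le Cr(e+r)$. Hence $e\le Cr$, which is (H2a).

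For (H2b), write $f^k(s,\vartheta)=(s_k,\vartheta_k)$. If $q_0=q_0'$ and $v_0\ne v_0'$, then \eqref{eq:form} gives $P_k>0$, so $q_k\ne q_k'$. Thus $\vartheta\mapsto s_k$ is injective on each vertical section of $D$.

For $k\ge1$, the vector $Df^k\partial_\vartheta$ lies in the unstable cone. Both this cone and the stable direction have bounded slope. Also $|\det Df^k|=\cos\vartheta/\cos\vartheta_k\ge\cos\vartheta$. Applying $Df^k$ to the parallelogram spanned by $\partial_\vartheta$ and a unit stable vector, we get
\[
\cos\vartheta\le C\,\Bigl|\frac{\partial s_k}{\partial\vartheta}\Bigr|\,J^sf^k\qquad\text{almost everywhere.}
\]
So for almost every $s$ and every arc $J$, a change of variables gives
\begin{equation}\label{eq:fibre}
\int_{\{\vartheta:\ (s,\vartheta)\in D,\ s_k\in J\}}\cos\vartheta\,d\vartheta\le Cb_D|J|.
\end{equation}
Integrating over an arc of length $2r$ gives $\nu(D\cap B\cap f^{-k}B)\le Cb_Dr^2$ for every ball $B$ of radius $r$. This is (H2b), with $\nu^*$ equal to Lebesgue measure and weights $Cb_D$. Their sum is bounded by (B2).

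\paragraph{The bound \eqref{eq:rec}.}
Take $J=[s-r,s+r]$ in \eqref{eq:fibre}, integrate over all $s$, and sum over $D$ using (B2). \qed

\end{document}
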